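\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\PS{{\mathbb P}_{\bf\Sigma}}
\def\one{{\mathbf 1}}
\def\ee{\varepsilon}
\def\rk{\operatorname{rk}}
\def\Neg{\operatorname{neg}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[King's conjecture and large multiplicities]{King's conjecture for toric Deligne-Mumford stacks with large multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth complete toric Deligne-Mumford stack of dimension or Picard number at most two, Fano or not, has a full strong exceptional collection of line bundles once the multiplicities of its boundary divisors are large. For an arbitrary fan, large multiplicities give strong exceptional collections of line bundles whose length is asymptotic to the rank of $K$-theory. The Fano condition, by contrast, guarantees no positive fraction of this rank in any fixed dimension $d\geq 4$.
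\end{abstract}

\maketitle

\section{Introduction}
King conjectured that smooth complete toric varieties have full strong exceptional collections of line bundles. Hille and Perling \cite{HP1} found a surface that does not. Borisov and Hua \cite{BH} then proposed the same statement for nef-Fano toric Deligne-Mumford stacks, and proved it for Fano stacks of dimension or Picard number at most two. Their theorem was extended to nef-Fano surfaces by Ishii and Ueda \cite{IU}, and to many nef-Fano stacks of Picard number two by Halpern-Leistner and Kemboi \cite{HK}. See \cite{MS,To} for recent related work. Outside the nef-Fano range, the question has been settled for smooth surfaces \cite{HP2} and for smooth varieties of Picard number two \cite{CM}, and there are examples of stacks in \cite{OU}.

Let $\ell(\PS)$ be the maximal length of a strong exceptional collection of line bundles on a toric stack $\PS$. Efimov \cite{Ef} disproved the conjecture of Borisov and Hua by showing that the infimum of $\ell(\PS)/\rk K_0(\PS)$ over nef-Fano stacks of Picard number three is $\frac34$. His examples approach this value as the dimension grows.

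A toric stack is given by a fan together with a positive integer on each ray, the multiplicity of the corresponding divisor. In this paper we replace the Fano condition by the condition that the multiplicities are large. Their ratios are unrestricted, so the stacks may be very far from nef-Fano.

\smallskip\noindent
{\bf Theorems \ref{dim2} and \ref{pic2}.}
\emph{Let $\Sigma$ be a complete simplicial fan of dimension at most two or Picard number at most two. There is a number $b(\Sigma)$ such that every toric stack with fan $\Sigma$ and all multiplicities at least $b(\Sigma)$ has a full strong exceptional collection of line bundles.}
\smallskip

Up to a term of lower order in the length, no assumption on the fan is needed.

\smallskip\noindent
{\bf Theorem \ref{asymp}.}
\emph{For every complete simplicial fan $\Sigma$ there is a constant $C$ such that $\ell(\PS)\geq (1-C/b)\rk K_0(\PS)$ whenever all multiplicities are at least $b$.}
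\smallskip

The Fano condition gives nothing of this kind, even if the dimension is fixed.

\smallskip\noindent
{\bf Theorem \ref{fano}.}
\emph{For every $d\geq4$ and $\ee>0$ there is a toric Fano stack of dimension $d$ with $\ell(\PS)<\ee\rk K_0(\PS)$.}
\smallskip

We work with periodic sets of equivariant line bundles, rather than with convex windows in the Picard group. The main tool is the notion of a marked collection. This is a full strong collection in which certain values of each coordinate can be repeated any number of times, so that a single marked collection serves all larger multiplicities. We construct marked collections on surfaces by induction on the number of rays, and reduce Picard number two to a surface with four rays.

Several ingredients have precedents. Repeating a value is the mechanism behind the tilting bundles of Geigle and Lenzing \cite{GL}. The inductive step is modelled on the augmentations of \cite{HP2}. Lemma \ref{transversal} adapts the Koszul argument of \cite{BH}, with partial orders in place of windows, as in \cite{To}. The proof of Theorem \ref{asymp} uses the hyperplane arrangements of Bondal and Thomsen \cite{Bo,Th}. Lemma \ref{bounded} is akin to the finiteness results of \cite{Wa}.

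Section \ref{sec2} translates the problem into combinatorics, and Section \ref{sec3} introduces marked collections. Sections \ref{sec4} and \ref{sec5} treat dimension two and Picard number two. Section \ref{sec6} deals with arbitrary fans, and Section \ref{sec7} contains the Fano examples. Section \ref{sec8} states what remains open.

\section{Toric DM stacks and collections of line bundles}\label{sec2}
Let $N=\ZZ^d$ and $M=N^*$. Let $\Sigma$ be a complete simplicial fan with primitive ray generators $u_1,\dots,u_n$. Multiplicities $b_i\geq1$ give a stacky fan ${\bf\Sigma}$ with vectors $v_i=b_iu_i$, and a stack $\PS=[U/G]$ over $\CC$, see \cite{BCS}. Here $U\subset\CC^n$ consists of the points whose vanishing coordinates index a cone. We also view $\Sigma$ as a triangulated sphere on $V=\{1,\dots,n\}$, and write $\Sigma_I$ for the subcomplex induced on $I\subseteq V$.

We order $\ZZ^n$ coordinatewise and embed $M$ in it by $m\mapsto(m\cdot v_i)$. The indicator vector of $I$ is $\one_I$, and $\one=\one_V$. For $x\in\RR^n$ put $\Neg(x)=\{i:x_i<0\}$. The line bundles on $\PS$ are the $\OO(x)$ with $x\in\ZZ^n/M$. We recall from \cite[Sections 3 and 4]{Ef} that
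\begin{gather}
H^p(\PS,\OO(x))=\bigoplus_{m\in M}\widetilde H^{p-1}(\Sigma_{\Neg(x+m)},\CC),\label{coh}\\
\rk K_0(\PS)=\sum_{\sigma}|\det(v_i)_{i\in\sigma}|,\label{rank}
\end{gather}
where $\sigma$ runs over the maximal cones.

\begin{definition}
A set $I\subseteq V$ is \emph{admissible} if it is empty or $\Sigma_I$ is acyclic over $\CC$. A set $S\subset\ZZ^n$ is \emph{strong} if $S+M=S$ and $\Neg(x-y)$ is admissible for all $x,y\in S$.
\end{definition}

By \eqref{coh}, the strong exceptional collections of line bundles are the sets $S/M$ with $S$ strong, ordered compatibly with the nonzero morphisms. In particular $|S/M|\leq\rk K_0(\PS)$.

Let $\cR=\CC[z_1,\dots,z_n]$, graded by $\ZZ^n$. The space of graded maps $\cR(x)\to\cR(y)$ is spanned by $z^{y-x}$ if $x\leq y$ and is zero otherwise. For each nonface $A$ of $\Sigma$ and each $x$ there is a \emph{Koszul complex} with summands $\cR(x+\one_J)$, $J\subseteq A$. It is exact on $U$.

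\begin{definition}
For $S\subseteq\ZZ^n$, consider the triangulated subcategory of the homotopy category of bounded complexes of finitely generated graded free modules that is generated by the $\cR(y)$, $y\in S$, and all Koszul complexes. Let $\langle S\rangle$ be the set of $x$ such that $\cR(x)$ lies in it. We call $S$ \emph{full} if $\langle S\rangle=\ZZ^n$.
\end{definition}

Line bundles generate the derived category of $\PS$ by \cite[Corollary 4.8]{BHo}. Hence a full strong set $S$ gives a full strong exceptional collection, and then $|S/M|=\rk K_0(\PS)$.

\begin{lemma}\label{gen}
{\rm(a)} If a bounded complex of graded free modules is exact on $U$, and all of its summands but one are indexed by $\langle S\rangle$, then so is the remaining one.

{\rm(b)} Let $\Sigma'$ be a fan with $n'$ rays and let $\Phi\colon\ZZ^n\to\ZZ^{n'}$ be nondecreasing. Suppose that for every nonface $A$ of $\Sigma$ and face $\tau$ of $\Sigma'$ there is $i\in A$ such that no $\Phi_j$ with $j\in\tau$ depends on $x_i$. Then $\Phi(\langle S\rangle)\subseteq\langle\Phi(S)\rangle$.

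{\rm(c)} Let $\chi\colon\ZZ^n\to\ZZ$ be a sum of functions, each depending only on the coordinates in some face. If $\chi$ vanishes on $S$, then it vanishes on $\langle S\rangle$.
\end{lemma}

\begin{proof}
The homology of a complex that is exact on $U$ has a finite filtration by shifts of modules $\cR/(z_i:i\in A)$ with $A$ a nonface. Such a complex is therefore generated by Koszul complexes, which gives (a).

In (b), consider the additive functor $\cR(x)\mapsto\cR'(\Phi(x))$ that sends monomials to monomials. At a point of $U'$ with vanishing set $\tau$, it turns the arrows of the Koszul complex of $A$ in direction $i$ into isomorphisms. So the image of this complex is exact on $U'$.

In (c), $\chi$ defines a homomorphism on the Grothendieck group that kills every Koszul complex.
\end{proof}

\begin{lemma}\label{slab}
Let $h\colon\ZZ^n\to\ZZ$ be nondecreasing. Suppose that $h-f$ is bounded for some linear form $f$ with positive rational coefficients. Then $S=\{x:h(x)\leq0<h(x+\one)\}$ is full.
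\end{lemma}

\begin{proof}
On the set $\{x:h(x+\one)>0\}$ the values of $f$ are discrete and bounded below. If $x$ lies in this set but not in $S$, then $h(x)>0$, so all $x-\one_J$ lie in this set. The Koszul complex of $V$ and induction on $f$ give $x\in\langle S\rangle$. The set $\{x:h(x)\leq0\}$ is treated by descending induction.
\end{proof}

\section{Marked collections}\label{sec3}
We refer to the values of a coordinate as its levels.

\begin{definition}\label{marked}
A \emph{marked collection} is a full $M$-invariant set $S\subset\ZZ^n$, together with nonempty sets of \emph{marked levels} $C_i=C_i+b_i\ZZ$, such that for all $x,y\in S$ every set $I$ with
\begin{equation}\label{between}
\Neg(x-y)\subseteq I\subseteq\Neg(x-y)\cup\{i:x_i=y_i\in C_i\}
\end{equation}
is admissible. In particular, $S$ is strong.
\end{definition}

\begin{proposition}\label{stretch}
Let $S$ be a marked collection for the multiplicities $b_i$, and let $\nu\geq1$ be an integer. Let $\pi_i\colon\ZZ\to\ZZ$ be nondecreasing surjections with $\pi_i(t+b_i')=\pi_i(t)+\nu b_i$, such that every unmarked level has one preimage. Then $\pi^{-1}(S)$, with marked levels $\pi_i^{-1}(C_i)$, is a marked collection for the multiplicities $b_i'$. In particular, marked collections exist whenever $b_i'\geq b_i$ for all $i$.
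\end{proposition}

\begin{proof}
Invariance is clear. If $I$ satisfies \eqref{between} for $x,y\in\pi^{-1}(S)$, then it does so for $\pi(x),\pi(y)$. Every point of $\ZZ^n$ lies in the image of a coordinatewise section $\Phi$ of $\pi$, and $\Phi(S)\subseteq\pi^{-1}(S)$. So Lemma \ref{gen}(b) gives fullness. For the last claim take $\nu=1$.
\end{proof}

We call this operation \emph{stretching}.

\begin{proposition}\label{base}
A marked collection exists for $b_1=\dots=b_n=2$ if $n=d+1$, and also if $d=2$ and the rays form two opposite pairs.
\end{proposition}

\begin{proof}
Let $n=d+1$. Choose positive integers $f_i$ with $\sum f_iu_i=0$. The function $h(x)=\sum f_i\lfloor x_i/2\rfloor$ is $M$-invariant. Take $S$ from Lemma \ref{slab} and $C_i=2\ZZ$. The only inadmissible set is $V$. If it satisfied \eqref{between}, we would get $0<h(x+\one)\leq h(y)\leq0$.

In the second case, take the product of the two collections defined in this way by the opposite pairs. It is full by Lemma \ref{gen}(b), applied to one factor at a time. Each inadmissible set contains one of the pairs, so it cannot satisfy \eqref{between}.
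\end{proof}

\section{The case of dimension two}\label{sec4}
Let $d=2$, with the rays numbered cyclically. The admissible sets are the empty set and the proper arcs of the cycle. Given a marked collection $S$, the \emph{fiber} over the \emph{cell} $(p,q)$ is
$$F(p,q)=\{x\in S:x_1=p,\ x_2=q\}.$$

\begin{lemma}\label{fibers}
Every fiber is finite and nonempty. If $q$ is marked, then $F(p,q)$ is totally ordered and $\min F(p,q)\leq\max F(p+1,q)$. The same holds with the coordinates exchanged. If $p$ and $q$ are both marked, then $F(p,q)$ is a single point.
\end{lemma}

\begin{proof}
Fibers are finite because $S/M$ is finite and $M$ acts freely on cells. They are nonempty by Lemma \ref{gen}(c).

Let $q$ be marked, let $x,y\in S$ have $x_2=y_2=q$, and let $I=\Neg(x-y)$. Both $I$ and $I\cup\{2\}$ are admissible. Hence $I$ is empty or contains exactly one of $1$ and $3$. In particular, two points of a fiber are comparable. If $x_1=y_1$ is also marked, a nonempty $I$ would contain $3$ and $n$. Then $I\cup\{1,2\}=V$, which is impossible.

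Now let $x=\min F(p,q)$ and $y=\max F(p+1,q)$, and suppose $x\not\leq y$. Then $y_3<x_3$. For $z\in S$ with $z_2=q$, the previous paragraph shows that $z_1\leq p$ implies $z_3\geq x_3$, and $z_1>p$ implies $z_3\leq y_3$. So the nonzero function $1_{z_2=q}\,(1_{z_1\leq p}-1_{z_3>y_3})$ vanishes on $S$. This contradicts Lemma \ref{gen}(c).
\end{proof}

\begin{proposition}\label{blowup}
Let $\Sigma'$ be obtained from $\Sigma$ by adding a ray $u_0$ between $u_1$ and $u_2$. If $\Sigma$ has a marked collection for some multiplicities, then so does $\Sigma'$.
\end{proposition}

\begin{proof}
{\bf Preparation.} By stretching and then shrinking the sets $C_i$, we may assume that $b_i\geq2$ and that each $C_i$ is one residue class. Write $\beta_0u_0=\beta_1u_1+\beta_2u_2$ with positive integers $\beta_i$. Put $\kappa=\max(b_1,b_2)$ and $L=6\kappa$.

For $i=1,2$, stretch to the multiplicity $L\beta_i$, so that the unmarked levels lie in $[1,\kappa]+L\beta_i\ZZ$. For $i\geq3$, replace each marked level by three. The resulting collection $S$ has the property
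\begin{equation}\label{copy}
\text{if $x_i$ and $x_i+1$ are marked, then } x\in S\iff x+\one_{\{i\}}\in S.
\end{equation}
For $i\geq3$ let $C_i'$ consist of the middle levels of the triples. By \eqref{copy}, a least or greatest element of a fiber has $x_i\notin C_i'$ for all $i\geq3$.

For $i=1,2$ put $C_i'=2\kappa+\frac12+L\beta_i\ZZ$, and let the $i$-th coordinate range over $Z_i=\ZZ\cup C_i'$. We declare that $x\in S$ if $\lfloor x\rfloor\in S$, and we mark the new levels. This is one more stretching.

{\bf Construction.} For $c\in\ZZ$, let $\Gamma_c$ be the set of cells $(p,q)\in Z_1\times Z_2$ with at least one integral coordinate and with $c\leq p+q\leq c+1$. It is an infinite staircase path in the grid $Z_1\times Z_2$. Let $Z_0$ be $\ZZ$ with the odd numbers in $[1,2\kappa]+L\ZZ$ removed, and put $C_0'=4\kappa+1+L\ZZ$. The position of the unmarked levels gives two facts.
\begin{itemize}
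\item If $c\in Z_0$ is odd, every cell of $\Gamma_c$ has a marked coordinate.
\item If $c\in C_0'$, every nonintegral cell of $\Gamma_c$ has two marked coordinates. Indeed, otherwise $c\in[2\kappa+1,3\kappa]+L\ZZ$.
\end{itemize}
Let $S'$ consist of the pairs $(c,x)\in Z_0\times S$ with $(x_1,x_2)\in\Gamma_c$, subject to one restriction when $c$ is odd: $x$ must be least in its fiber if $x_1+x_2=c$, and greatest if $x_1+x_2=c+1$.

The set $S'$ is invariant under $M$, where $m$ translates $Z_i$ by $L\beta_i\,m\cdot u_i$ for $i=0,1,2$. After identifying these ordered sets with $\ZZ$, this is the action of $M$ for some multiplicities on $\Sigma'$. We claim that $S'$, with the sets $C_i'$, is a marked collection.

{\bf Admissibility.} Let $I$ satisfy \eqref{between} for $(c,x),(c',y)\in S'$. Then $J=I\setminus\{0\}$ is admissible for $\Sigma$. Only two cases need attention.

Suppose $1,2\in I$. We must show that $0\in I$. For $i=1,2$, either $x_i<y_i$ or $x_i=y_i\notin\ZZ$. In both cases $\lfloor x_i\rfloor+1\leq\lceil y_i\rceil$. Therefore
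$$c+2\leq\lfloor x_1\rfloor+\lfloor x_2\rfloor+2\leq\lceil y_1\rceil+\lceil y_2\rceil\leq c'+1,$$
and $c<c'$.

Suppose $0\in I$ and $1,2\notin I$, so that $x_1\geq y_1$ and $x_2\geq y_2$. We must show that $J=\emptyset$. It suffices to show that $x\geq y$ and that one of $x,y$ is least or greatest in its fiber.

If $c<c'$, then $c'=c+1$, and $x,y$ lie over the same integral cell, whose coordinates add up to $c+1$. One of $c,c'$ is odd, so $x$ is greatest or $y$ is least.

If $c=c'\in C_0'$, then over each cell of $\Gamma_c$ there is exactly one element of $S'$ at level $c$, and it is least or greatest in its fiber. If $x\neq y$, their cells lie on one step of the staircase, say the step from $(p,q)$ to $(p+1,q)$, with $p,q\in\ZZ$ and $p+q=c$. If $p$ and $p+1$ are marked, the fibers along this step are translates of each other by \eqref{copy}, and $x\geq y$. Otherwise the step has no nonintegral cell and $q$ is marked, so Lemma \ref{fibers} gives $x\geq y$.

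{\bf Fullness.} We first show that $(c,x)\in\langle S'\rangle$ whenever $c\in Z_0$ and $x\in S$ lies over $\Gamma_c$. Let $c$ be odd, let $x_1+x_2=c+1$, and let $g\neq x$ be greatest in the fiber. Then $(c,g)$, $(c+1,x)$ and $(c+1,g)$ lie in $S'$. The monomials $z_0$ and $z^{g-x}$ have no common zero on $U'$, so Lemma \ref{gen}(a) applies. The case $x_1+x_2=c$ is symmetric.

Next put $\lambda(p,q)=\max\{c\in Z_0:c\leq\lfloor p\rfloor+\lfloor q\rfloor\}$. We show that $(\lambda(p,q),x)\in\langle S'\rangle$ for all $x\in F(p,q)$. This has been done if $(p,q)\in\Gamma_{\lambda(p,q)}$. There are two other possibilities.
\begin{itemize}
\item Neither coordinate is integral. Then $\lfloor p\rfloor+\lfloor q\rfloor\equiv4\kappa\pmod L$.
\item Exactly one is integral, and $\lfloor p\rfloor+\lfloor q\rfloor\notin Z_0$. Then the integral coordinate lies in $[1-2\kappa,0]+L\ZZ$.
\end{itemize}
In both cases, lowering one or both coordinates to the preceding level gives three cells of $\Gamma_{\lambda(p,q)}$, and all levels involved are marked. By \eqref{copy}, the three corresponding points lie in $S$. Now use the Koszul complex of the nonface $\{1,2\}$ of $\Sigma'$.

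Finally, fix $c\in Z_0$. Let $\lambda_c$ equal $c$ on $\Gamma_c$ and $\lambda$ elsewhere. It differs from $\lambda$ only at integral cells with $p+q=c+1$, and $\lambda\leq c$ at all cells strictly below these. So $\lambda_c$ is nondecreasing. The map $\Phi(x)=(\lambda_c(x_1,x_2),x)$ satisfies the hypothesis of Lemma \ref{gen}(b): take $i\in A\setminus\{1,2\}$ if $0\in\tau$, and $i\in A\setminus\tau$ otherwise. We have shown that $\Phi(S)\subseteq\langle S'\rangle$. Hence $\langle S'\rangle$ contains $\{c\}\times\Gamma_c\times\ZZ^{n-2}$. Starting from the staircase $\Gamma_c$, the Koszul complexes of $\{1,2\}$ reach every cell. Thus $S'$ is full.
\end{proof}

\begin{theorem}\label{dim2}
Let $\Sigma$ be a complete fan of dimension at most two. For all sufficiently large $b_1,\dots,b_n$ there is a marked collection, and hence a full strong exceptional collection of line bundles on $\PS$.
\end{theorem}

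\begin{proof}
By Proposition \ref{stretch}, one choice of multiplicities is enough. Dimension one is covered by Proposition \ref{base}. In dimension two, the $n$ angles from $u_{i-1}$ through $u_i$ to $u_{i+1}$ add up to $4\pi$. Outside the cases of Proposition \ref{base}, one of them is less than $\pi$. Remove the corresponding ray, and use induction and Proposition \ref{blowup}.
\end{proof}

\section{The case of Picard number two}\label{sec5}
Let $n=d+2$. The fan $\Sigma$ is then projective \cite{RT}, so some multiplicities make it Fano. By \cite[Propositions 5.4 and 5.5]{BH}, there is a partition $V=A\sqcup B$ such that $\Sigma$ is the join of the boundaries of the simplices on $A$ and $B$. Moreover, there is an integral relation $\sum\alpha_iu_i=0$ with $\alpha_i>0$ on $A$ and $\alpha_i<0$ on $B$. The inadmissible sets are $A$, $B$ and $V$. We also fix an integral relation $\sum f_iu_i=0$ with all $f_i>0$.

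\begin{lemma}\label{transversal}
A strong set $S$ that meets every coset of $\ZZ\one_A+\ZZ\one_B$ is full.
\end{lemma}

\begin{proof}
The forms $f(x)=\sum f_ix_i/b_i$ and $\alpha(x)=\sum\alpha_ix_i/b_i$ vanish on $M$, so they are bounded on $S$. Let $h(x)$ be the largest integer $k$ such that either $x-k\one\geq y$ for some $y\in S$, or $f(x-k\one)\geq\max_Sf$. Then $h$ is nondecreasing, $h(x+\one)=h(x)+1$, and $h-f/f(\one)$ is bounded. Since $V$ is inadmissible, $h$ vanishes on $S$. By Lemma \ref{slab}, it suffices to show that $H=\{h=0\}$ lies in $\langle S\rangle$.

Write $x\succeq y$ if $x\geq y$ on $A$ and $x\leq y$ on $B$. Since $A$ and $B$ are inadmissible,
\begin{equation}\label{order}
y'\not\succeq y+\one_A\quad\text{and}\quad y'\not\succeq y-\one_B\qquad\text{for }y,y'\in S.
\end{equation}
Write $x\in H$ as $y+s\one_A-t\one_B$ with $y\in S$. From $h(x)=0$ we get $st\geq0$, so $x\succeq y$ or $x\preceq y$. By symmetry it suffices to treat the set $H^+$ of those $x\in H$ that are $\succeq$ some element of $S$.

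Let $x\in H^+\setminus S$. By \eqref{order}, $s,t\geq0$. We claim that one of $x-\one_A$ and $x+\one_B$ lies in $H$ and is $\succeq y$. If $t=0$, the first one works, since it lies between $y$ and $x$. If $s=0$, the second one works. If $s,t\geq1$, both are $\succeq y$, and
$$h(x-\one_A)\leq0\leq h(x+\one_B)=h(x-\one_A)+1.$$

Consider the Koszul complex with this point and $x$ at its ends. All of its summands are indexed by $H^+$, and $\alpha$ is largest at $x$ alone. The values of $\alpha$ on $H^+$ are discrete and bounded below, so induction finishes the proof.
\end{proof}

\begin{theorem}\label{pic2}
Let $\Sigma$ be a complete simplicial fan with $n\leq d+2$. For all sufficiently large $b_1,\dots,b_n$, the stack $\PS$ has a full strong exceptional collection of line bundles.
\end{theorem}

\begin{proof}
By Propositions \ref{stretch} and \ref{base}, we may assume $n=d+2$. Choose an integer $k>0$ so large that $k\alpha_i+f_i<0<\alpha_i+kf_i$ on $B$. The linear forms
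\begin{align*}
g_1&=\sum_{i\in A}\alpha_ix_i/b_i,& g_2&=-\sum_{i\in B}(k\alpha_i+f_i)x_i/b_i,\\
g_3&=\sum_{i\in A}f_ix_i/b_i,& g_4&=\sum_{i\in B}(\alpha_i+kf_i)x_i/b_i
\end{align*}
have positive coefficients. On $M$ they take integer values and satisfy $g_2=kg_1+g_3$ and $g_4=-g_1-kg_3$.

Let $\Sigma^\circ$ be the complete plane fan with rays $(1,0)$, $(k,1)$, $(0,1)$, $(-1,-k)$. It does not depend on the $b_i$. By Theorem \ref{dim2} it has a marked collection $S^\circ$, with some multiplicities $b_r^\circ$. Put $\delta_r=g_r(\one)$. When all $b_i$ are large, $\delta_rb_r^\circ\leq1$. We can then choose nondecreasing surjections $\phi_r\colon\RR\to\ZZ$ with $\phi_r(t+1)=\phi_r(t)+b_r^\circ$, whose fibers are half-open intervals of length $\delta_r$ over unmarked levels, and of length at least $\delta_r$ over marked ones. Define
$$\psi=(\phi_r\circ g_r)_{r=1}^4\colon\ZZ^n\to\ZZ^4,\qquad S=\psi^{-1}(S^\circ).$$
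The relations among the $g_r$ show that $S$ is $M$-invariant.

We check that $S$ is strong. If $x-y\geq0$ on $A$, then $\psi_r(x)\geq\psi_r(y)$ for $r=1,3$. If $x-y<0$ on $A$, then $g_r(x)\leq g_r(y)-\delta_r$ for $r=1,3$. So $\psi_r(x)<\psi_r(y)$, or the two values are equal and marked. The same holds for $B$ and $r=2,4$. Thus if $\Neg(x-y)$ is $A$, $B$ or $V$, then $\{1,3\}$, $\{2,4\}$ or $\{1,2,3,4\}$ satisfies \eqref{between} for $\psi(x),\psi(y)$. This is impossible for $x,y\in S$.

It remains to verify the hypothesis of Lemma \ref{transversal}. Fix $x\in\ZZ^n$ and put $\pi_r(s)=\phi_r(g_r(x)+s\delta_r)$ for $s\in\ZZ$. Choose an integer $\nu\geq1$ such that all $\nu/\delta_r$ are integers. Proposition \ref{stretch} shows that $T=\pi^{-1}(S^\circ)$ is full and strong on $\Sigma^\circ$ with multiplicities $\nu/\delta_r$. Let $w_r$ be the vectors of this stacky fan, and let $M^\circ\subset\ZZ^4$ be its character lattice.

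A nonzero vector $(s,t,s,t)$ or its negative has an inadmissible negative set. Hence $T/M^\circ$ injects into
$$\ZZ^4/\bigl(M^\circ+\ZZ(1,0,1,0)+\ZZ(0,1,0,1)\bigr).$$
This group has order $|\det(w_1-w_3,w_2-w_4)|=\sum_{r\in\ZZ/4}|\det(w_r,w_{r+1})|$, which is $|T/M^\circ|$ by \eqref{rank}. So $T$ contains a point $(s,t,s,t)$. This means that $x+s\one_A+t\one_B\in S$.
\end{proof}

\section{The case of an arbitrary fan}\label{sec6}
Fix Euclidean norms. In this section $\Sigma$ is a complete simplicial fan in $N_\RR$, not necessarily rational, with unit ray generators $\bar u_i$.

\begin{lemma}\label{hemi}
There is $\ee>0$ such that $\Sigma_I$ is contractible whenever, for some unit vector $w\in M_\RR$,
$$\{i:w\cdot\bar u_i<-\ee\}\subseteq I\subseteq\{i:w\cdot\bar u_i\leq\ee\}.$$
\end{lemma}

\begin{proof}
By compactness of the unit sphere, it suffices to prove the statement with $\ee=0$. Let $Y_I$ be the union of the cones of $\Sigma_I$, minus the origin. The set $Y=Y_I\cup\{w<0\}$ is star-shaped about any point of the open half-space. On each cone of $\Sigma$, shrink to zero the coefficients of the $\bar u_i$ with $i\notin I$. This does not increase $w$, so it is a deformation retraction of $Y$ onto $Y_I$.
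\end{proof}

Call a nonzero vector \emph{close} to $\bar u_i$ if its direction is within $\ee/2$ of $\bar u_i$.

\begin{proposition}\label{grids}
Let $p_i\in N$ be close to $\bar u_i$. There is a constant $C$ with the following property. Let ${\bf\Sigma}$ be a stacky fan with the same simplicial complex as $\Sigma$ and with vectors $v_i=c_ip_i+r_i$. Suppose that the $c_i$ are positive integers, that $r_i$ is close to $\bar u_i$, and that $|r_i|\geq C$. Then
$$\ell(\PS)\geq\sum_\sigma|\det(p_i)_{i\in\sigma}|\prod_{i\in\sigma}c_i.$$
\end{proposition}

\begin{proof}
Choose generic $\theta_i\in\RR$, so that no point of $M_\RR$ lies on more than $d$ of the hyperplanes $w\cdot p_i\in\theta_i+\ZZ$. Let $\mathcal W$ be the set of points $w$ at which $d$ hyperplanes, indexed by a maximal cone $\sigma(w)$, meet transversally. Each $\sigma$ contributes $|\det(p_i)_{i\in\sigma}|$ orbits of $M$ to $\mathcal W$. So distinct points of $\mathcal W$ are at distance at least some $\eta>0$. Take $C=2/(\ee\eta)$.

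For $w\in\mathcal W$, consider the vectors $x$ with
$$x_i=\bigl(c_i\lfloor w\cdot p_i-\theta_i\rfloor-t_i\bigr)+\lfloor w\cdot r_i\rfloor,$$
where $0\leq t_i<c_i$ are integers and $t_i=0$ for $i\notin\sigma(w)$. They form an $M$-invariant set. Let $x$ and $x'$ come from $(w,t)$ and $(w',t')$.

If $w=w'$, then $x-x'=t'-t$. Its negative set lies in $\sigma(w)$ and is admissible.

If $w\neq w'$, let $\omega=(w-w')/|w-w'|$. Suppose $\omega\cdot\bar u_i<-\ee$. Then $w\cdot p_i<w'\cdot p_i$, so the first summand of $x_i$ is at most that of $x_i'$. Here we use that $t_i'\neq0$ forces $w'\cdot p_i-\theta_i$ to be an integer. Also $(w-w')\cdot r_i\leq-1$. Hence $x_i<x_i'$. Symmetrically, $\omega\cdot\bar u_i>\ee$ gives $x_i>x_i'$. By Lemma \ref{hemi}, the set $\Neg(x-x')$ is nonempty and admissible.

So distinct pairs $(w,t)$ give distinct vectors, and these form a strong set. Counting its $M$-orbits gives the bound.
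\end{proof}

\begin{theorem}\label{asymp}
{\rm(a)} If $\Sigma$ is rational, there is a constant $C$ such that for all multiplicities
$$\ell(\PS)\geq\Bigl(1-\frac{C}{\min_ib_i}\Bigr)\rk K_0(\PS).$$

{\rm(b)} For any sequence of stacky fans with the same simplicial complex as $\Sigma$, along which $|v_i|\to\infty$ and $v_i/|v_i|\to\bar u_i$ for all $i$, the ratio $\ell(\PS)/\rk K_0(\PS)$ tends to $1$. The vectors $v_i$ may be primitive.
\end{theorem}

\begin{proof}
For (a), apply Proposition \ref{grids} with $p_i=u_i$ and $r_i=C'u_i$, for a large fixed integer $C'$. Comparison with \eqref{rank} gives the claim with $C=dC'$.

For (b), fix $0<\delta<1$. Choose $p_i$ whose direction is within $\gamma$ of $\bar u_i$, and put $c_i=\lfloor(1-\delta)|v_i|/|p_i|\rfloor$. Then $r_i/|v_i|$ converges to a vector within $\gamma$ of $\delta\bar u_i$. For small $\gamma$, the proposition therefore applies to all but finitely many terms. It shows that the lower limit of the ratio is at least $(1-\delta)^d(1-O(\gamma))$. Let $\gamma$ and then $\delta$ tend to zero.
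\end{proof}

\section{The case of Fano stacks of dimension at least four}\label{sec7}
We reduce the problem to one about integer-valued functions on a finite subset of the plane.

\begin{lemma}\label{link}
Let $\tau$ be a face of $\Sigma$, and let $I\neq\emptyset$ be disjoint from it. If $I\cup\tau'$ is admissible for all $\tau'\subseteq\tau$, then the subcomplex of the link of $\tau$ induced on $I$ is acyclic.
\end{lemma}

\begin{proof}
For $\tau=\{j\}$, the complex $\Sigma_{I\cup\{j\}}$ is the union of $\Sigma_I$ and a cone, which meet in the subcomplex in question. Apply the Mayer-Vietoris sequence. The general case follows by induction, passing to the link of $j$.
\end{proof}

\begin{lemma}\label{bounded}
Let $v_i\in N_\RR$ generate the rays of a complete simplicial fan, and suppose that any $d$ of them are linearly independent. Let $M$ act on $\RR^n$ through vectors $v_i'$ sufficiently near $v_i$. If $\Neg(x+m)$ and $\Neg(-x+m)$ are admissible for all $m\in M$, then the distance from $x\in\RR^n$ to $M$ is bounded by a constant depending only on the fan and the $v_i$.
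\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $v'_i\to v_i$ and $|x|=\operatorname{dist}(x,M)\to\infty$. We may assume that $x/|x|$ converges to some $D\notin M_\RR$.

The piecewise linear function with values $D_i$ at $v_i$ is not linear across some wall $\tau$. Let $\{j,k\}$ be the link of $\tau$. The vectors in $D+M_\RR$ that vanish on $\tau$ form a line. Along it, every coordinate outside $\tau$ is nonconstant, and the coordinates $j,k$ vary in opposite directions without vanishing together. After a change of sign, there is thus a point of the line at which these two coordinates are negative and no coordinate outside $\tau$ is zero. Let $I$ be its negative set.

By Lemma \ref{link}, some $I\cup\tau'$ is inadmissible. A small perturbation gives $w\in M_\RR$ such that $D+w$ has no zero coordinate and has negative set $I\cup\tau'$. Far along the sequence, $x+m$ has the same negative set for $m=|x|w+O(1)$. This is a contradiction.
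\end{proof}

Let $W\subset\ZZ^2$ be a finite set of pairwise linearly independent vectors. Suppose that its convex hull $\Pi$ contains $0$ in the interior, and that the only points of $W$ on $\partial\Pi$ are the vertices. As before, $\ZZ^2$ acts on $\ZZ^W$ by adding linear functions.

Call $h\colon W\to\RR$ \emph{convex} if every point of its graph is a vertex of the lower convex hull. Call $pq$ an \emph{$h$-edge} if $h$ minus some affine function vanishes at $p,q$ and is positive on the rest of $W$. Both properties persist under small changes of $h$. Fix convex functions $h_1,h_2$, and let $\Gamma$ be the graph of all $(s_1h_1+s_2h_2)$-edges with $s_1,s_2\geq0$. It contains the sides of $\Pi$. Its edges may cross each other.

\begin{definition}
A $\ZZ^2$-invariant set $T\subset\ZZ^W$ is \emph{tame} if every difference $D$ of two of its elements has the following properties.
\begin{itemize}
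\item[(T1)] The vertices of $\Pi$ at which $D<0$ form a proper arc, possibly empty.
\item[(T2)] If $D$ is negative, or nonnegative, at all vertices of a cycle of $\Gamma$ that winds around $p\in W$, then so is $D(p)$.
\end{itemize}
\end{definition}

Note that (T2) then applies to $\pm D+m$ for every $m\in\ZZ^2$.

\begin{proposition}\label{lift}
Suppose that $|T/\ZZ^2|\leq\mu$ for all tame $T$. For every $d\geq4$ there are $d$-dimensional toric Fano stacks with
$$\frac{\ell(\PS)}{\rk K_0(\PS)}\leq\frac{\mu+1}{2\operatorname{Area}(\Pi)}.$$
\end{proposition}

\begin{proof}
{\bf The polytope.} Choose further convex functions $h_3,\dots,h_{d-2}$. By perturbing, scaling and subtracting constants, we may assume that the values of the $h_k$ are generic negative integers. We keep the original graph $\Gamma$. For a large integer $L$, let $\Delta_L\subset\RR^2\times\RR^{d-2}$ be the convex hull of
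$$v_p=(p,h_1(p),\dots,h_{d-2}(p))\quad(p\in W),\qquad a_k=(0,Le_k)\quad(1\leq k\leq d-2).$$
All of these points are vertices, and $0$ is an interior point. Any $d$ of them include two of the $v_p$, so by genericity they are linearly independent. Again by genericity, any $d+1$ of them whose projections affinely span $\RR^2$ are affinely independent for large $L$. A face whose projection lies in a line cannot be a facet, since such a facet would lie over a side of $\Pi$ and have at most two vertices. So $\Delta_L$ is simplicial and defines a Fano stack. We let $L\to\infty$ along a sequence for which the face fan $\Sigma$ is constant.

Each edge of $\Gamma$ is a $\sum s_kh_k$-edge with all $s_k>0$, and so it is an edge of $\Delta_L$. Put $\eta=\{a_1,\dots,a_{d-2}\}$. For each side $pq$ of $\Pi$, the hyperplane through $v_p$, $v_q$ and $\eta$ converges to the vertical hyperplane over $pq$, so it supports a facet. Hence the link of $\eta$ is the cycle $\partial\Pi$, and by \eqref{rank}
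$$\rk K_0(\PS)\geq2\operatorname{Area}(\Pi)L^{d-2}.$$

Let $p\in W$ be interior to $\Pi$. Consider a point over $p$ in the convex hull of the $v_q$, $q\neq p$. By convexity of the $h_k$, it exceeds $v_p$ in each of the last $d-2$ coordinates. Such points form a compact subset of the interior of $\operatorname{conv}(v_q:q\in W)+\RR_{\geq0}^{d-2}$, and therefore of the interior of $\Delta_L$ for large $L$. So the projection of $\Sigma_{W\setminus\{p\}}$ to $\RR^2$ avoids $p$. It follows that
\begin{equation}\label{wind}
\text{if $I\subseteq W$ is admissible and contains a cycle winding around $p$, then $p\in I$.}
\end{equation}

{\bf The count.} Let $S$ be strong. Each $M$-orbit in $S$ contains a point $(t,c)$ with $t\in\ZZ^W$ and $c\in[0,L)^{d-2}$, unique up to the action of $\ZZ^2$ on $t$. Apply Lemma \ref{bounded} to the vectors $v_p$ and $a_k/L$, and to $x=(t-t',(c-c')/L)$. It shows that the number of classes $t$ modulo $\ZZ^2$ that occur is bounded independently of $L$.

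Call $(t,c)$ \emph{deep} if for every nonempty $\eta'\subseteq\eta$ there is $j>0$ with $(t,c-j\one_{\eta'})\in S$. For fixed $t$ and $\eta'$, this condition fails at most once on each line in direction $\one_{\eta'}$. So all but $O(L^{d-3})$ orbits are deep.

Fix $c$. We claim that the $t$ with $(t,c)$ deep form a tame set. Let $I=\Neg(t-t')$ for two of them. We may assume $I\neq\emptyset$. All the sets $I\cup\eta'$ are admissible, so Lemma \ref{link} gives (T1). By Alexander duality, the complement $W\setminus I$ of $I\cup\eta$ is admissible too. Now \eqref{wind}, applied to $I$ and to $W\setminus I$, gives (T2). Therefore $|S/M|\leq\mu L^{d-2}+O(L^{d-3})$.
\end{proof}

We now need a supply of small cycles. Let $G$ be a finite subset of the open quadrant $\{\xi,\zeta>0\}$. A \emph{trap} is a triangle with vertices in $G$, together with an interior point $g\in G$, subject to the following condition. For each side, some closed solid ellipse in the quadrant, with horizontal and vertical axes, has the two endpoints on its boundary and contains no other point of $G$. The trap \emph{catches} $(a,b)$ if $g$ lies in $\{\xi<a,\ \zeta<b\}$ and the three vertices lie outside $\{\xi\leq a,\ \zeta\leq b\}$. These are open conditions.

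\begin{lemma}\label{traps}
For every probability measure on the open quadrant and every $\ee>0$, there is a finite set $G$ whose traps catch a set of measure greater than $1-\ee$.
\end{lemma}

\begin{proof}
We first work in the whole plane. The triangle $(1,-4)$, $(-4,1)$, $(1,1)$ with $g=(-1,-1)$ is a trap for these four points, with discs as the ellipses, and it catches the origin. The same holds for all nearby quadruples, with discs inside a fixed square $\Omega$ centered at the origin. Let $\Omega_j$ be the image of $\Omega$ under $(\xi,\zeta)\mapsto(\Lambda^j\xi,\Lambda^{-j}\zeta)$, for $1\leq j\leq J$.

Take a Poisson process of intensity one. With a probability $\rho>0$ independent of $j$ and $\Lambda$, its points in $\Omega_j$ are exactly the image of such a quadruple. As $\Lambda\to\infty$, the areas of the pairwise intersections of the $\Omega_j$ tend to zero. So the probability that none of these events occurs tends to $(1-\rho)^J$. For suitable $J$ and $\Lambda$, any given point is thus caught with probability greater than $1-\ee/2$, by a trap whose ellipses lie at bounded distance from it.

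Choose a compact set of measure greater than $1-\ee/2$, and a compact neighborhood of it in the quadrant. Shrink the process by a large factor, and let $G$ consist of its points in that neighborhood. The expected measure of the caught set exceeds $1-\ee$.
\end{proof}

\begin{theorem}\label{fano}
For every $d\geq4$, the infimum of $\ell(\PS)/\rk K_0(\PS)$ over $d$-dimensional toric Fano stacks is zero.
\end{theorem}

\begin{proof}
{\bf The configuration.} Fix a small $\ee>0$. Apply Lemma \ref{traps} to the image of Lebesgue measure on $(0,1)^2$ under $t\mapsto t/(1-t)$ in each coordinate. Put $t_i=i/(k-i)$ for $0\leq i\leq k$. Each of the $k^2$ boxes $[t_i,t_{i+1}]\times[t_j,t_{j+1}]$ has measure $k^{-2}$. Call $(i,j)$ \emph{forbidden} if $1\leq i,j\leq k-2$ and a single trap catches the whole box. For large $k$, at most $\ee k^2$ pairs are not forbidden. Perturb $G$ so that its points are rational, have distinct ratios $\xi/\zeta$, and have coordinates distinct from each other and from the $t_i$.

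Let $R$ be a large and sufficiently divisible integer. Write the points of the plane as $(2,2)+R(X,Y)$, and put
$$Z=1-X-Y,\qquad\xi=X/Z,\qquad\zeta=Y/Z.$$
This projective chart places $G$ in $\ZZ^2$. Let $W$ consist of $G$ and the points
\begin{align*}
O_1&=(-3,1),& O_2&=(-4,3),& A_i&=(2+iR/k,\,2),\\
O_1'&=(1,-3),& O_2'&=(3,-4),& B_i&=(2,\,2+iR/k),
\end{align*}
for $1\leq i\leq k$. Put $Q=A_k$ and $P=B_k$. Then $\xi(A_i)=\zeta(B_i)=t_i$. The vectors of $W$ are pairwise independent, $\Pi$ is the hexagon $PO_2O_1O_1'O_2'Q$, and $2\operatorname{Area}(\Pi)\geq R^2$.

Fix $0<\delta<t_1$, independent of $R$, such that $G$ and the ellipses of its traps lie in $\{\xi,\zeta>\delta\}$. Let $h_2=Z\max(0,\zeta-\delta)^2$ where $Z>0$, let $h_2(Q)=0$, and let $h_2(P)$ be very large. Define $h_1$ symmetrically. The tangent planes of the first formula touch its graph along lines through $Q$. They show that $pQ$ is an $h_2$-edge for every $p\in G$ and for $p=B_j$.

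An ellipse of a trap is the set where a function
$$s_1\max(0,\xi-\delta)^2+s_2\max(0,\zeta-\delta)^2-(\text{affine function of }\xi,\zeta)$$
with $s_1,s_2>0$ is nonpositive. Multiplying by $Z$, we see that the sides of traps are $(s_1h_1+s_2h_2)$-edges.

The function $h_2$ vanishes exactly at $O_1,O_2,O_1',O_2'$ and the $A_i$. Triangulate their convex hull by the diagonals from $Q$, and then make star subdivisions at $A_{k-1},\dots,A_1$. This triangulation is regular, so a small change of $h_2$ induces it. Change $h_1$ in the same way. Now $h_1,h_2$ are convex, and $\Gamma$ contains the sides of all traps, the edges
$$O_1A_i,\qquad O_2A_i,\qquad A_iA_{i+1},\qquad A_iP,$$
and the mirror images of these edges.

{\bf Tame sets along the two rows.} Let $T$ be tame. By (T1), Lemma \ref{bounded} applies to the hexagonal fan on $O_1,O_2,O_1',O_2',(1,0),(0,1)$, with the nearby vectors $Q/R$ and $P/R$. It gives representatives for $T/\ZZ^2$ whose differences are at most $c$ in absolute value at $O_1,O_2,O_1',O_2'$, and at most $cR$ at $P$ and $Q$. Here $c$ is an absolute integer constant. Divide the representatives into at most $(c+1)^4$ classes according to their values at the first four points, and fix a class $T_0$. By (T2) for $\partial\Pi$, an element $x\in T_0$ is determined by $x(P)$ and $x(Q)$.

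Put $\Delta_0(x)=x(A_1)$ and $\Delta_i(x)=x(A_{i+1})-x(A_i)$ for $1\leq i<k$. We claim that for a difference $D$ of elements of $T_0$ with $D(Q)\geq0$,
\begin{equation}\label{budget}
0\leq\Delta_i(D)\leq2cR/k.
\end{equation}
We use (T2) for the triangle $O_1O_2A_{i+1}$, which contains $A_i$. First, it gives $D(A_i)\geq0$ for all $i$. Next, apply it to $D-(0,j)$. It shows that $D(A_{i+1})\leq2j$ implies $D(A_i)\leq2j$ for $j\geq0$, and that $D(A_{i+1})<2j$ implies $D(A_i)<2j$ for $j\geq1$. This is the lower bound.

For the upper bound, let $E=(c,3c)-D$. It equals $0$ at $O_1$, $5c$ at $O_2$, and $8c+icR/k-D(A_i)$ at $A_i$. It is nonnegative at $Q$, hence at every $A_i$. This bounds $\Delta_0(D)$. Now take the least $j\geq2c$ with $2j\geq E(A_{i+1})$. Then $E-(0,j)$ is nonpositive on the triangle, so $E(A_i)\leq2j\leq E(A_{i+1})+4c$. For large $R$ this proves \eqref{budget}.

Thus on $T_0$ each $\Delta_i(x)$ is a nondecreasing function of $x(Q)$, with at most $2cR/k$ jumps. The same holds for the points $B_j$ and $x(P)$.

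{\bf Corners.} Suppose that $x,y,z\in T_0$ satisfy
$$x(Q)=y(Q)<z(Q),\qquad x(P)<y(P)=z(P).$$
Let $A_{i+1}$ be the first of the points $A_1,\dots,A_k$ at which $z-y$ is positive. Define $B_{j+1}$ similarly for $y-x$. We call $(i,j)$ the type of this corner, and claim that it is not forbidden.

Otherwise, take the corresponding trap and its interior point $g$. The difference $z-y$ vanishes on the triangle $O_2A_iP$. For large $R$ this triangle contains $g$, since $\xi(g)<t_i$. So $z(g)=y(g)$, and likewise $y(g)=x(g)$. On the other hand, $z-x$ is positive on the cycle $A_{i+1},\dots,A_k,P$. Hence it is positive at all points of $G$ with $\xi>t_{i+1}$, and likewise at those with $\zeta>t_{j+1}$. These include the three vertices of the trap. By (T2), $z(g)>x(g)$, a contradiction.

{\bf The count.} Let $s=\lceil\ee^{-1/3}\rceil$. All but at most $2(cR+1)(cR/s+1)$ elements $y\in T_0$ belong to a corner $x,y,z$ with $z(Q)-y(Q)\leq s$ and $y(P)-x(P)\leq s$. If its type is $(i,j)$, then $\Delta_i$ jumps between $y(Q)$ and $y(Q)+s$. This leaves at most $2csR/k$ possibilities for $y(Q)$, and similarly for $y(P)$. Therefore
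$$|T_0|\leq2(cR+1)(cR/s+1)+\ee k^2(2csR/k)^2.$$
It follows that $|T/\ZZ^2|\leq C\ee^{1/3}R^2$ for large $R$, with an absolute constant $C$. Since $\ee$ is arbitrary, Proposition \ref{lift} finishes the proof.
\end{proof}

\section{Comments}\label{sec8}
Some lower bound on the multiplicities is necessary in Theorem \ref{dim2}, by \cite{HP1}. The bound produced by Proposition \ref{blowup} is far from optimal. Fano stacks with small multiplicities still require the theorem of \cite{BH}.

The statement one would most like to have is that Theorems \ref{dim2} and \ref{pic2} hold for every projective fan. We have neither proved nor disproved it. By Proposition \ref{stretch}, one marked collection for each fan would suffice. By Theorem \ref{asymp}, an obstruction cannot be seen in the leading term of the length. A proof would also answer, for projective fans, the question of Borisov and Orlov \cite{BO} on full exceptional collections of equivariant line bundles.

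The infimum in Theorem \ref{fano} equals one for $d\leq2$ and zero for $d\geq4$. We do not know whether it is positive for $d=3$. Our argument needs crossing edges in $\Gamma$, and hence two convex functions, while dimension three leaves room for only one. It also uses that the collections are strong.

\begin{thebibliography}{BHo}
\bibitem[Bo]{Bo} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. 3 (2006), 284--286.
\bibitem[BCS]{BCS} L. Borisov, L. Chen, G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.
\bibitem[BHo]{BHo} L. Borisov, R. P. Horja, \emph{On the $K$-theory of smooth toric DM stacks}, in Snowbird lectures on string geometry, Contemp. Math. 401, 2006.
\bibitem[BH]{BH} L. Borisov, Z. Hua, \emph{On the conjecture of King for smooth toric Deligne-Mumford stacks}, Adv. Math. 221 (2009), 277--301; arXiv:0801.2812.
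\bibitem[BO]{BO} L. Borisov, D. Orlov, \emph{Equivariant exceptional collections on smooth toric stacks}, arXiv:1806.08281.
\bibitem[CM]{CM} L. Costa, R. M. Mir\'o-Roig, \emph{Tilting sheaves on toric varieties}, Math. Z. 248 (2004), 849--865.
\bibitem[Ef]{Ef} A. Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. Lond. Math. Soc. (2) 90 (2014), 350--372; arXiv:1010.3755.
\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273 (1987), 265--297.
\bibitem[HK]{HK} D. Halpern-Leistner, K. Kemboi, \emph{Full exceptional collections of vector bundles on rank-two linear GIT quotients}, arXiv:2202.12876.
\bibitem[HP1]{HP1} L. Hille, M. Perling, \emph{A counterexample to King's conjecture}, Compos. Math. 142 (2006), 1507--1521.
\bibitem[HP2]{HP2} L. Hille, M. Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011), 1230--1280.
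\bibitem[IU]{IU} A. Ishii, K. Ueda, \emph{Dimer models and exceptional collections}, arXiv:0911.4529.
\bibitem[MS]{MS} A. Malter, A. Sheshmani, \emph{Non-commutative crepant resolutions for (almost) simplicial toric algebras}, arXiv:2602.21802.
\bibitem[OU]{OU} R. Ohkawa, H. Uehara, \emph{Frobenius morphisms and derived categories on two dimensional toric Deligne-Mumford stacks}, arXiv:1205.6861.
\bibitem[RT]{RT} M. Rossi, L. Terracini, \emph{A $\mathbb Q$-factorial complete toric variety with Picard number 2 is projective}, J. Pure Appl. Algebra 222 (2018).
\bibitem[Th]{Th} J. F. Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra 226 (2000), 865--874.
\bibitem[To]{To} R. Tomonaga, \emph{Higher representation infinite algebras and toric Fano stacks of Picard number one or two}, arXiv:2511.02641.
\bibitem[Wa]{Wa} C. Wang, \emph{On $\mathrm H$-trivial line bundles on toric DM stacks of dimension two}, arXiv:1812.01758.
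\end{thebibliography}

\end{document}
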